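\documentclass[10pt,a4paper]{amsart}
\usepackage[a4paper,marginratio=1:1]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dK}{d_{\mathcal{H}}}
\newcommand{\cs}{\mathbin{\#}}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\type}{type}

\title[Minimizers of the CR-invariant energy]{Minimizers of the CR-invariant energy\\ in Legendrian knot types}
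\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the CR-invariant energy of Legendrian knots in the Heisenberg group, introduced by Matsumoto and O'Hara, has a real-analytic minimizer in every prime Legendrian knot type. More generally, every Legendrian type is a connected sum of types that have minimizers, and the energies of these minimizers add up to its infimal energy. We also show that only finitely many Legendrian types occur below any energy level, that all critical points of finite energy are real-analytic, and that the energy bounds the Thurston--Bennequin invariant and the rotation number linearly.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of a knot energy is to single out a preferred shape in each knot type. For the M\"obius energy of O'Hara \cite{OH} in $\R^3$, Freedman, He, and Wang \cite{FHW} proved that every prime knot type contains a minimizer and that bounded energy allows only finitely many knot types. Minimizers are smooth by He \cite{He}. All critical points of finite energy are smooth by Blatt--Reiter--Schikorra \cite{BRS} and analytic by Blatt--Vorderobermeier \cite{BV}, the curves of finite energy having been characterized by Blatt \cite{Bl}. For composite knots, Kusner and Sullivan \cite{KS} conjectured that no minimizer exists.

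Recently, Matsumoto and O'Hara \cite{MO} defined an energy $E$ for Legendrian knots in the Heisenberg group $\cH$ by means of the Kor\'anyi distance. They proved that $E$ is invariant under $\PU(2,1)$ and that its absolute minimum $0$ is attained exactly at $\R$-circles. This solves the minimization problem in one Legendrian isotopy class, the class $\cO$ of the standard unknot. To our knowledge, no other class has been treated.

In this paper, we study the problem in an arbitrary Legendrian isotopy class $\cL$. Write $\cE(\cL)$ for the infimum of $E$ over $\cL$. Our main result, Theorem \ref{thm:main}, states that every $\cL\ne\cO$ has a connected sum decomposition
\[
\cL=\cL_1\cs\dotsb\cs\cL_k,\qquad \cE(\cL)=\cE(\cL_1)+\dots+\cE(\cL_k),
\]
in which each $\cL_j\ne\cO$ contains a real-analytic energy minimizer. In particular, \emph{every prime Legendrian type has a real-analytic minimizer}. This applies to all non-destabilizable Legendrian representatives of prime knots and to the two once-stabilized unknots. The theorem also asserts that only finitely many Legendrian types have $\cE(\cL)\leq M$, and that $\cE(\cL)\geq1/18$ unless $\cL=\cO$. Along the way we characterize the curves of finite energy, make the rigidity of $\R$-circles quantitative (Theorem \ref{thm:finite}), and prove that every critical point is analytic (Theorem \ref{thm:analytic}). We do not decide whether a composite type can have a minimizer; see Remark \ref{rem:open}.

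The Euclidean arguments do not carry over directly. Local modifications of a curve have to respect the contact structure, and the Legendrian type is finer than the topological one: a small stabilization changes it without creating any knotting. Our approach is to send a point of the knot to infinity and to take the unit tangent $\tau\colon\R\to S^1$ as the unknown. The Legendrian constraint then disappears, and the energy is determined by the averages of $\tau(a)\conj{\tau(b)}$ over triangles. Connected sum becomes multiplication of unit tangents, under which the energy is asymptotically additive. This lets us apply concentration-compactness in the spirit of Lions \cite{Li} and Brezis--Lieb \cite{BL}. Analyticity is obtained from the inverse function theorem by a version of Angenent's parameter trick \cite{An}.

The paper is arranged as follows. Conventions and known results are collected in \S\ref{sec:prelim}. In \S\ref{sec:tangent} we express the energy in terms of the unit tangent, and in \S\ref{sec:types} we assign a Legendrian type to every curve of finite energy. Critical points are studied in \S\ref{sec:analytic}, and the main theorem is proved in \S\ref{sec:existence}. The final section bounds the classical invariants by the energy.

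\section{The Heisenberg group and Legendrian knots}\label{sec:prelim}

We use the conventions of \cite{MO}. Thus $\cH=\mathbb{C}\times\R$ has coordinates $(z,u)$, $z=x+iy$, and product $(z,u)\cdot(z',u')=(z+z',u+u'-\frac12\Im(z\conj{z}'))$. Put
\[
A(z,u)=\abs{z}^2-4iu,\qquad \norm{p}_\cH=\abs{A(p)}^{1/2},\qquad \dK(p,q)=\norm{p^{-1}q}_\cH.
\]
The function $\dK$ is a left-invariant metric, the Kor\'anyi distance. A locally Lipschitz path $\gamma=(z,u)$ is \emph{Legendrian} if $\dot u=\frac12\Im(\conj{z}\dot z)$ almost everywhere, or equivalently, if
\begin{equation}\label{eq:legendrian}
(A\circ\gamma)^{\boldsymbol{\cdot}}=2z\conj{\dot z}.
\end{equation}
Its speed is $\abs{\dot z}$, and we call $z$ its \emph{projection}.

The group $\PU(2,1)$ of \emph{M\"obius transformations} acts on $S^3=\cH\cup\{\infty\}$ by analytic contactomorphisms. It contains the left translations, rotations and dilations, and the inversion $\iota(z,u)=(z/\conj{A},-u/\abs{A}^2)$, an involution exchanging $0$ and $\infty$. If $\gamma$ is Legendrian and avoids $0$, then \eqref{eq:legendrian} and $A+\conj A=2\abs z^2$ show that the projection of $\iota\circ\gamma$ has velocity
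\begin{equation}\label{eq:inversion}
-\dot z\,A/\conj{A}^2,\qquad A=A\circ\gamma.
\end{equation}

The following is all that we need to know about the definition of $E$.

\begin{thm}[{\cite[\S4]{MO}}]\label{thm:MO}
The energy $E(K)$ of a smooth Legendrian knot $K\subset S^3$ is finite and M\"obius invariant. If $\infty\in K$ and $\gamma\colon\R\to\cH$ parametrizes $K\setminus\{\infty\}$ by arc length, then
\begin{equation}\label{eq:energy}
E(K)=\iint_{\R^2}\left(\frac1{\dK(\gamma(s),\gamma(t))^2}-\frac1{(s-t)^2}\right)ds\,dt.
\end{equation}
\end{thm}

A \emph{(Legendrian) type} is a Legendrian isotopy class of smooth oriented Legendrian knots in $S^3$. Since $\PU(2,1)$ is connected, it preserves types. Hence the infimum $\cE(\cL)$ of $E$ over a type $\cL$ may be taken over knots in $\cH$, or over knots through $\infty$. The $x$-axis together with $\infty$ is an $\R$-circle. Its type $\cO$ has $\tb=-1$ and $\cE(\cO)=0$.

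A Legendrian knot of class $C^1$ also has a type, which is locally constant in the $C^1$ topology. Indeed, after moving the knot into $\cH$, it is the lift of a closed immersed plane curve of zero signed area. We can mollify this curve, or interpolate linearly between two smooth curves $C^1$-close to it, and restore the area by adding a small multiple of one fixed smooth variation. The resulting lifts are $C^1$-close to the knot, and hence embedded.

The connected sum $\cL_1\cs\cL_2$ is obtained by replacing a standard arc of one knot, in a standard contact ball, by the complement of such an arc in the other. It is well defined \cite{EH}, and makes the set of types a commutative monoid with unit $\cO$, on which $\tb+1$ and $\rot$ are additive. The stabilizations satisfy $S_\pm\cL=\cL\cs S_\pm\cO$. By Eliashberg--Fraser \cite{EF}, the topologically trivial types are the types $S_+^aS_-^b\cO$ with $a,b\geq0$.

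We call $\cL\ne\cO$ \emph{prime} if it is not the sum of two types different from $\cO$. By the facts just recalled, $S_+\cO$ and $S_-\cO$ are prime, and so is every non-destabilizable type whose underlying knot is prime. The latter include all representatives of prime knots with maximal $\tb$.

\section{The energy in terms of the unit tangent}\label{sec:tangent}

Every measurable function $\tau\colon\R\to S^1\subset\mathbb{C}$ is the unit tangent $\dot z$ of a Legendrian path $\gamma\colon\R\to\cH$, which is unique up to left translation. We define $E(\tau)$ by the right-hand side of \eqref{eq:energy}. It does not change if we multiply $\tau$ by a constant or compose it with an increasing affine map. Put
\[
[f]^2=\iint_{\R^2}\frac{\abs{f(s)-f(t)}^2}{(s-t)^2}\,ds\,dt,\qquad
c(\tau)=\inf_{s\ne t}\frac{\dK(\gamma(s),\gamma(t))^2}{(s-t)^2}.
\]
In this section we prove the following counterpart of Blatt's theorem \cite{Bl}.

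\begin{thm}\label{thm:finite}
The energy $E(\tau)$ is finite if and only if $[\tau]<\infty$ and $c(\tau)>0$. In that case
\[
\frac{[\tau]^2}{18}\leq E(\tau)\leq\frac{[\tau]^2}{6c(\tau)},\qquad c(\tau)\geq e^{-E(\tau)-5}.
\]
\end{thm}

The infinite $\R$-circles are the curves with constant $\tau$. So the theorem shows that, on each sublevel set, $E$ is comparable to the squared $H^{1/2}$-distance from the $\R$-circles.

Let $\cI$ be the set of bounded open intervals $I=(s,t)$. We identify it with the half-plane $\{s<t\}$ and give it the measure $d\mu=2\,ds\,dt/(t-s)^2$. For a function $g$ on $\cI$, let
\[
Pg(s,t)=\frac2{(t-s)^2}\iint_{s<a<b<t}g(a,b)\,da\,db
\]
be its mean over the subintervals of $(s,t)$. For $g\geq0$ we have
\begin{equation}\label{eq:P}
\int Pg\,d\mu=\frac13\int g\,d\mu,\qquad \sup Pg\leq\int g\,d\mu.
\end{equation}
The first formula is Fubini's theorem, and the second follows from $b-a\leq t-s$. For a function $f$ on $\R$, put $\Delta f(a,b)=f(a)-f(b)$ and $\omega_f=(P\abs{\Delta f}^2)^{1/2}$. If $f_I$ denotes the mean of $f$ on $I$, then $\omega_f(I)^2$ is twice the mean of $\abs{f-f_I}^2$ on $I$. Since $[f]=\norm{\Delta f}_{L^2(\mu)}$, we obtain
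\begin{equation}\label{eq:omega}
\int\omega_f^2\,d\mu=\frac{[f]^2}3,\qquad \omega_f\leq[f].
\end{equation}
Finally, put
\[
T_\tau(a,b)=\tau(a)\conj{\tau(b)},\qquad m_\tau=PT_\tau.
\]
Note that $\abs{T_\tau-1}=\abs{\Delta\tau}$ and $\abs{m_\tau}\leq1$, and that
\begin{equation}\label{eq:real-part}
\Re m_\tau(I)=\abs{\tau_I}^2=1-\tfrac12\omega_\tau(I)^2.
\end{equation}
In particular $\omega_\tau\leq\sqrt2$.

\begin{lem}\label{lem:formula}
For $s<t$ we have $A(\gamma(s)^{-1}\gamma(t))=(t-s)^2m_\tau(s,t)$. Consequently,
\[
E(\tau)=\int_\cI\left(\frac1{\abs{m_\tau}}-1\right)d\mu,\qquad c(\tau)=\inf_\cI\abs{m_\tau}.
\]
\end{lem}

\begin{proof}
Translate so that $\gamma(s)=0$, and integrate \eqref{eq:legendrian} using $z(b)=\int_s^b\tau(a)\,da$.
\end{proof}

This is an integrated form of the identity $d_pd_qA(p^{-1}q)=-2\,dz\wedge d\conj z'$ of \cite[\S6]{MO}. The energy involves $\abs{m_\tau}$, whereas the oscillation of $\tau$ involves $\Re m_\tau$. The next lemma connects the two.

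\begin{lem}\label{lem:coercive}
We have $\omega_\tau^2\leq6(1-\abs{m_\tau})$ on $\cI$.
\end{lem}

\begin{proof}
We may take $I=(0,1)$ and write $m=m_\tau(I)$. For $0<\beta<\pi$, the self-adjoint operator
\[
Qf(b)=e^{-i\beta}\int_0^bf+e^{i\beta}\int_b^1f
\]
on $L^2(0,1)$ has the orthonormal eigenbasis $e^{-2i(\beta+k\pi)b}$, $k\in\mathbb Z$, with eigenvalues $\sin\beta/(\beta+k\pi)$. Hence $\Re(e^{-i\beta}m)=\langle Q\tau,\tau\rangle\leq\sin\beta/\beta$.

By \eqref{eq:real-part}, the claim is equivalent to $\abs m-\frac13\Re m\leq\frac23$, which is clear if $m$ is real. Otherwise, after conjugating $\tau$ if necessary, $m=\abs me^{i\alpha}$ with $0<\alpha\leq\pi/2$. Write $e^{i\alpha}-\frac13=re^{i\beta}$. Then
\[
\abs m-\tfrac13\Re m=r\,\Re(e^{-i\beta}m)\leq\frac{r\sin\beta}\beta=\frac{\sin\alpha}\beta.
\]
As a function of $\alpha$, the angle $\beta$ vanishes at $0$ and satisfies
\[
\frac{d\beta}{d\alpha}-\frac32\cos\alpha=\frac{9-3\cos\alpha}{10-6\cos\alpha}-\frac32\cos\alpha=\frac{9(1-\cos\alpha)^2}{10-6\cos\alpha}\geq0.
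\]
Thus $\beta\geq\frac32\sin\alpha$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By Lemma \ref{lem:coercive} and \eqref{eq:real-part},
\[
\frac{\omega_\tau^2}6\leq\frac1{\abs{m_\tau}}-1\leq\frac{\omega_\tau^2}{2c(\tau)},
\]
the second inequality being used only if $c(\tau)>0$. Integration gives the bounds for $E(\tau)$.

For the bound on $c(\tau)$ we argue as in the Euclidean case \cite{FHW}. Let $L=t-s>0$ and $\delta=\dK(\gamma(s),\gamma(t))$. For $0<a,b<L/4$ we have $\dK(\gamma(s+a),\gamma(t-b))\leq\delta+a+b$. The integrand of \eqref{eq:energy} is non-negative, so
\[
E(\tau)\geq2\int_0^{L/4}\!\!\int_0^{L/4}\left(\frac1{(\delta+a+b)^2}-\frac4{L^2}\right)da\,db
\geq2\log\frac L{8\delta}-\frac12\geq\log\frac{L^2}{\delta^2}-5.\qedhere
\]
\end{proof}

We let $\cU$ denote the set of all $\tau$ of finite energy. Products of unit tangents are controlled as follows.

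\begin{lem}\label{lem:product}
For measurable $\tau,\sigma\colon\R\to S^1$,
\begin{equation}\label{eq:product}
\abs{m_{\tau\sigma}-m_\tau}\leq\omega_\sigma,\qquad \abs{m_{\tau\sigma}-m_\tau m_\sigma}\leq\omega_\tau\omega_\sigma.
\end{equation}
If $\tau$, $\sigma$, $\tau\sigma\in\cU$ and $c(\tau)$, $c(\sigma)$, $c(\tau\sigma)\geq c>0$, then
\begin{equation}\label{eq:almost-additive}
\abs{E(\tau\sigma)-E(\tau)-E(\sigma)}\leq\frac2{c^3}\int\omega_\tau\omega_\sigma\,d\mu.
\end{equation}
\end{lem}

\begin{proof}
We have $T_{\tau\sigma}=T_\tau T_\sigma$, which gives the first inequality. The second is the Cauchy--Schwarz inequality for the covariance of $T_\tau$ and $T_\sigma$, because $P\abs{T_\tau}^2-\abs{PT_\tau}^2\leq P\abs{T_\tau-1}^2=\omega_\tau^2$. The integrand of $E(\tau\sigma)-E(\tau)-E(\sigma)$ is
\[
\left(\frac1{\abs{m_{\tau\sigma}}}-\frac1{\abs{m_\tau m_\sigma}}\right)+\frac{(1-\abs{m_\tau})(1-\abs{m_\sigma})}{\abs{m_\tau m_\sigma}}.
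\]
Since $\abs{1-m_\tau}\leq\omega_\tau$ and $\abs{1-m_\sigma}\leq\omega_\sigma$, each term is at most $c^{-3}\omega_\tau\omega_\sigma$ in absolute value.
\end{proof}

\section{The Legendrian type of a curve of finite energy}\label{sec:types}

A curve of finite energy need not be $C^1$. In this section we show that it nevertheless has a well-defined Legendrian type. For topological types of such curves in $\R^3$, see \cite{BGRM}.

Let $V$ be the Hilbert space of real functions $\psi$ on $\R$ with $[\psi]<\infty$, taken modulo constants. Recall that $[\psi]^2$ is a constant multiple of $\int\abs{\widehat{\psi'}(\xi)}^2\abs\xi^{-1}d\xi$. The subspace $C_c^\infty(\R\setminus\{0\})$ is dense in $V$, and so is the subspace of those $\psi$ with $\hat\psi\in C_c^\infty(\R\setminus\{0\})$.

Fix a smooth function $\varphi_0$ equal to $0$ on $(-\infty,-1]$ and to $2\pi$ on $[1,\infty)$. The Cayley transform identifies $[\,\cdot\,]$ with the $H^{1/2}$-seminorm on the circle. The lifting theorem and the degree formula for $H^{1/2}(S^1;S^1)$ (see \cite{BM}) therefore say that every $\tau\colon\R\to S^1$ with $[\tau]<\infty$ can be written as
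\begin{equation}\label{eq:lift}
\tau=e^{i(k\varphi_0+\psi)},\qquad k\in\mathbb Z,\quad[\psi]<\infty,\quad 4\pi^2\abs k\leq[\tau]^2.
\end{equation}

For $\tau\in\cU$, put $B(\tau)=\{\tau e^{i\psi}\mid\psi\text{ real},\ [\psi]<c(\tau)\}$. By \eqref{eq:omega} and \eqref{eq:product},
\begin{equation}\label{eq:open}
c(\tau e^{i\psi})\geq c(\tau)-[\psi],
\end{equation}
so $B(\tau)\subset\cU$. Moreover, $E(\tau e^{i\psi})\to E(\tau)$ as $[\psi]\to0$, by \eqref{eq:almost-additive} and Theorem \ref{thm:finite}.

We call $\tau$ \emph{standard} if it is smooth and if, outside a bounded interval, $\tau=1$ and a left translate of $\gamma$ runs along the $x$-axis. If $\tau\in\cU$ is standard, then $\gamma(\R)\cup\{\infty\}$ is a smooth Legendrian knot.

\begin{lem}\label{lem:density}
If $[\tau]<\infty$, there are real functions $\psi$ with $[\psi]$ arbitrarily small such that $\tau e^{i\psi}$ is standard. Consequently, the continuous function $\omega_\tau$ vanishes at infinity in $\cI$.
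\end{lem}

\begin{proof}
By \eqref{eq:lift} and density, we may assume that $\tau=e^{i\varphi}$ is smooth and equals $1$ outside a bounded interval. Rescaling the parameter does not affect $[\,\cdot\,]$, so we may take this interval to be $[-\lambda,\lambda]$, with $\lambda$ as small as we like. Let $\gamma(s)=(s,0)$ for $s\ll0$. Then $\dot y=\sin\varphi$ and $(u+xy/2)^{\boldsymbol{\cdot}}=x\sin\varphi$. Hence $\tau$ is standard if and only if
\[
\left(\int\sin\varphi\,ds,\ \int x\sin\varphi\,ds\right)=0.
\]
Choose $h_1,h_2\in C_c^\infty(1,2)$ such that the vectors $(\int h_j,\int sh_j)$, $j=1,2$, are independent. Let $F_\lambda(\varepsilon_1,\varepsilon_2)$ be the above pair of integrals for $\varphi+\varepsilon_1h_1+\varepsilon_2h_2$. As $\lambda\to0$, $F_\lambda$ converges in $C^1$ near $0$ to the map $F_0$ associated with $\varphi=0$. Since $F_0(0)=0$ and $dF_0(0)$ is invertible, $F_\lambda$ has a zero that tends to $0$ with $\lambda$.

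The last assertion is clear for standard $\tau$, and follows in general from $\omega_\tau\leq\omega_{\tau e^{i\psi}}+[\psi]$.
\end{proof}

Let $\cC$ be the set of $\tau$ with $c(\tau)>0$ that extend continuously to the circle $\R\cup\{\infty\}$. We give it the uniform topology.

\begin{lem}\label{lem:C1}
For $\tau\in\cC$, the set $\gamma(\R)\cup\{\infty\}$ is a $C^1$ Legendrian knot, and its type is locally constant on $\cC$. Conversely, the unit tangent of a smooth Legendrian knot through $\infty$ belongs to $\cC\cap\cU$.
\end{lem}

\begin{proof}
Let $\gamma(0)=0$ and $a(s)=A(\gamma(s))/s^2$. By Lemma \ref{lem:formula}, $a(s)$ equals $m_\tau(0,s)$ or $\conj{m_\tau(s,0)}$, according to the sign of $s$. Thus $\abs a\geq c(\tau)$, and $a(s)\to1$ as $\abs s\to\infty$. By \eqref{eq:inversion}, the projection of $\iota\circ\gamma$ has derivative $-\tau a/\conj a^2$ with respect to $r=-1/s$. This extends continuously to $r=0$ with a nonzero value, and it depends continuously on $\tau$ in the uniform norm. The first assertion follows.

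For the converse, let $K\ni\infty$ be smooth. Formula \eqref{eq:inversion}, applied to $\iota(K)$ near $0$, shows that the unit tangent of $K$ has the same limit at both ends. Theorems \ref{thm:MO} and \ref{thm:finite} give the rest.
\end{proof}

\begin{prop}\label{prop:type}
For $\tau\in\cU$, all elements of $B(\tau)\cap\cC$ have the same type, which we denote by $\type(\tau)$. The function $\type$ is constant on each $B(\tau)$, and
\[
\cE(\cL)=\inf\{E(\tau)\mid\tau\in\cU,\ \type(\tau)=\cL\}.
\]
\end{prop}

\begin{proof}
The set $B(\tau)\cap\cC$ is nonempty by Lemma \ref{lem:density}. Suppose that it contains $\tau e^{i\psi_0}$ and $\tau e^{i\psi_1}$, and let $\chi=\psi_1-\psi_0$. Then $\chi$ differs from a continuous lift of $e^{i\chi}$ by a $2\pi\mathbb Z$-valued function in $H^{1/2}_{\mathrm{loc}}$, and such a function is constant. So $\chi$ is continuous and has limits at $\pm\infty$. These limits agree, because $[\chi]<\infty$. Therefore $\tau e^{i(\psi_0+t\chi)}$, $0\leq t\leq1$, is a path in $\cC$, and the type is constant along it.

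If $\tau'\in B(\tau)$, then $B(\tau')\cap B(\tau)$ contains a standard element, so $\type(\tau')=\type(\tau)$. The formula for $\cE$ follows from Lemmas \ref{lem:density} and \ref{lem:C1} and the continuity of $E$.
\end{proof}

Like the energy, the type is unchanged by increasing affine changes of the parameter. The next lemma uses the mollification argument of Brezis--Nirenberg \cite{BN}.

\begin{lem}\label{lem:gap}
If $\tau\in\cU$ and $\type(\tau)\ne\cO$, then $\omega_\tau(I)\geq1$ for some $I\in\cI$.
\end{lem}

\begin{proof}
Suppose not. By Lemma \ref{lem:density}, $\sup\omega_\tau<1$, and we may assume that $\tau$ is standard and $\delta=\sup\omega_\tau<1$. Let $\tau_r(s)$ be the mean of $\tau$ on $(s-r,s+r)$. Then $\abs{\tau_r}^2\geq\frac12$ by \eqref{eq:real-part}, and $\omega_{\tau_r}\leq\delta$ by Minkowski's inequality. For $\sigma_r=\tau_r/\abs{\tau_r}$ we get $\abs{\Delta\sigma_r}^2\leq2\abs{\Delta\tau_r}^2$, and hence $\Re m_{\sigma_r}\geq1-\delta^2>0$. Thus $\sigma_r$, $0\leq r\leq\infty$, is a path in $\cC$ from $\tau$ to the constant $1$, a contradiction.
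\end{proof}

\section{Analyticity of critical points}\label{sec:analytic}

For $\tau\in\cU$, the function $F_\tau(\psi)=E(\tau e^{i\psi})$ is defined near $0\in V$. We will see that it is analytic, and we call $\tau$ \emph{critical} if $dF_\tau(0)=0$. The goal of this section is the following theorem.

\begin{thm}\label{thm:analytic}
If $\tau\in\cU$ is critical, then $\gamma(\R)\cup\{\infty\}$ is a real-analytic Legendrian knot in $S^3$.
\end{thm}

We begin with a Sobolev inequality in which the growth of the constant matters.

\begin{lem}\label{lem:sobolev}
For $\psi\in V$ and $p\geq2$, we have $\norm{\Delta\psi}_{L^p(\mu)}\leq4p[\psi]$.
\end{lem}

\begin{proof}
For $I=(s,t)$, let $I_j^-$ and $I_j^+$ be the subintervals of length $2^{-j}\abs I$ adjacent to $s$ and to $t$, respectively. If $J$ is one half of $I$, then $\abs{\psi_J-\psi_I}\leq\omega_\psi(I)$. By Lebesgue's differentiation theorem,
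\[
\abs{\Delta\psi(I)}\leq\sum_{j\geq0}\bigl(\omega_\psi(I_j^-)+\omega_\psi(I_j^+)\bigr)\qquad\text{for almost every $I$}.
\]
The maps $I\mapsto I_j^\pm$ push $\mu$ forward to $2^{-j}\mu$, and $\norm{\omega_\psi}_{L^p(\mu)}\leq[\psi]$ by \eqref{eq:omega}. Hence $\norm{\Delta\psi}_{L^p(\mu)}\leq2[\psi]\sum_j2^{-j/p}\leq4p[\psi]$.
\end{proof}

\begin{prop}\label{prop:hessian}
For $\tau\in\cU$, the function $F_\tau$ is real-analytic near $0\in V$. Its Hessian $H$ at $0$ satisfies $\liminf H(\psi_n,\psi_n)\geq1/9$ whenever $[\psi_n]=1$ and $\psi_n\to0$ weakly in $V$.
\end{prop}

\begin{proof}
Write $T=T_\tau$ and $X=\Delta\psi$, and put
\[
g=Te^{iX}-1=(T-1)+T\sum_{p\geq1}\frac{(iX)^p}{p!}.
\]
By Lemma \ref{lem:sobolev} and H\"older's inequality, the $p$-th term comes from a $p$-linear map from $V$ to $L^2(\mu)$ of norm at most $(8p)^p/p!\leq(8e)^p$. So $\psi\mapsto g\in L^2(\mu)$ is analytic near $0$. Since $\abs{1+g}=1$,
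\[
v:=1-\abs{m_{\tau e^{i\psi}}}^2=P\abs g^2-\abs{Pg}^2.
\]
By \eqref{eq:P}, the right-hand side is a bounded quadratic map from $L^2(\mu)$ to $L^1(\mu)\cap L^\infty(\mu)$. Finally, $F_\tau=\int G(v)\,d\mu$ with $G(v)=(1-v)^{-1/2}-1$. As $G(0)=0$, this integral is an analytic function of $v\in L^1\cap L^\infty$ on the set $\norm v_\infty<1$. At $\psi=0$ we have $\norm v_\infty\leq1-c(\tau)^2$, so $F_\tau$ is analytic near $0$.

Write $m=m_\tau$. Along the line $\varepsilon\psi$, the first two derivatives of $m_{\tau e^{i\varepsilon\psi}}$ at $\varepsilon=0$ are $iP(TX)$ and $-P(TX^2)$. Since $G''\geq0$ and $G'(v)=\frac12\abs m^{-3}$ at $\varepsilon=0$,
\[
H(\psi,\psi)\geq\int\abs m^{-3}\Bigl(\Re\bigl(\conj m\,P(TX^2)\bigr)-\abs{P(TX)}^2\Bigr)d\mu.
\]
Put $Y=(P(X^4))^{1/2}$. The Cauchy--Schwarz inequality gives $P(X^2)\leq Y$ and
\[
\abs{m-1}\leq\omega_\tau,\qquad\abs{P(TX^2)-P(X^2)}\leq\omega_\tau Y,\qquad\abs{P(TX)-PX}\leq\omega_\tau Y^{1/2}.
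\]
Hence the integrand is at least $P(X^2)-(PX)^2-C\omega_\tau Y$, where $C$ depends only on $c(\tau)$. On $I=(0,1)$ we have $PX=2\int_0^1(\psi-\psi_I)(1-2a)\,da$, so $(PX)^2\leq\frac23P(X^2)$. By scaling, this holds on every $I$. Using \eqref{eq:P}, we conclude that
\[
H(\psi,\psi)\geq\frac{[\psi]^2}9-C\int\omega_\tau Y\,d\mu.
\]
For a sequence $\psi_n$ as in the statement, the functions $Y_n$ are bounded in $L^2(\mu)$ by Lemma \ref{lem:sobolev} and \eqref{eq:P}. They tend to $0$ pointwise, because $H^{1/2}(I)$ embeds compactly in $L^4(I)$. So they tend to $0$ weakly in $L^2(\mu)$, and $\int\omega_\tau Y_n\,d\mu\to0$.
\end{proof}

\begin{prop}\label{prop:interior}
If $\tau=e^{i\varphi}\in\cU$ is critical, with $\varphi$ as in \eqref{eq:lift}, then $\varphi$ is real-analytic on $\R$ and $\varphi',\varphi''\in L^2(\R)$.
\end{prop}

\begin{proof}
Choose finite-dimensional subspaces $W_1\subset W_2\subset\dotsb$ of $V$ with dense union, consisting of functions with Fourier transform in $C_c^\infty(\R\setminus\{0\})$. Let $\Pi_n$ be the orthogonal projection onto $W_n$. We claim that, for some $n$,
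\[
H(\psi,\psi)+n[\Pi_n\psi]^2\geq[\psi]^2/18\qquad\text{for all $\psi\in V$}.
\]
Otherwise there are unit vectors $\psi_n$ violating these inequalities. As $H$ is bounded, $[\Pi_n\psi_n]\to0$. Then $\psi_n\to0$ weakly, contradicting Proposition \ref{prop:hessian}. For such an $n$, the analytic map $\Phi=\nabla F_\tau+n\Pi_n$ has invertible differential at $0$, and thus an analytic local inverse.

Let $\psi_h=\varphi(\cdot+h)-\varphi$. By \eqref{eq:lift}, $\psi_h\in V$ and $\psi_h\to0$ in $V$ as $h\to0$. The translates $\tau e^{i\psi_h}$ of $\tau$ are also critical, so $\nabla F_\tau(\psi_h)=0$. For small $h$ it follows that
\[
\psi_h=\Phi^{-1}(n\Pi_n\psi_h).
\]
Put $\kappa=\varphi'$. By \eqref{eq:lift}, $\hat\kappa$ is locally square integrable, and $\psi_h'$ has Fourier transform $(e^{ih\xi}-1)\hat\kappa$. The choice of $W_n$ therefore makes $h\mapsto\Pi_n\psi_h$ analytic. Consequently $h\mapsto\psi_h\in V$ is analytic near $0$. Its $j$-th derivative at $0$ is $\varphi^{(j)}$, as one sees by testing against smooth functions. Cauchy's estimates give
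\[
\int\abs\xi^{2j-1}\abs{\hat\kappa(\xi)}^2\,d\xi\leq(C^jj!)^2\qquad(j\geq1).
\]
Hence $e^{\delta\abs\xi}\hat\kappa\in L^2(\R)$ for some $\delta>0$, which proves both assertions.
\end{proof}

To treat the point at infinity, we extend the M\"obius invariance to $\cU$. Let $\tau\in\cU$ and $\gamma(0)=0$, so that $c(\tau)s^2\leq\norm{\gamma(s)}_\cH^2\leq s^2$. By \eqref{eq:inversion}, $\iota\circ\gamma$ has speed $\norm\gamma_\cH^{-2}$. The function
\[
\tilde s(s)=-\int_s^{\pm\infty}\frac{da}{\norm{\gamma(a)}_\cH^2}\qquad(\pm s>0)
\]
is a homeomorphism of $\R\setminus\{0\}$. The formulae $\tilde\gamma(\tilde s(s))=\iota(\gamma(s))$ and $\tilde\gamma(0)=0$ define a Legendrian path parametrized by arc length. We write $\tilde\tau$ for its unit tangent.

\begin{prop}\label{prop:invariance}
For every $\tau\in\cU$, we have $E(\tilde\tau)=E(\tau)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:density}, there are constant multiples $\tau_n=\tau e^{i\psi_n}$ of standard elements such that $[\psi_n]\to0$ and $\psi_n$ has mean zero on $(0,1)$. Then $\gamma_n\to\gamma$ locally uniformly. By \eqref{eq:open} and dominated convergence, $\tilde s_n\to\tilde s$ locally uniformly on $\R\setminus\{0\}$. Hence $\tilde\gamma_n\to\tilde\gamma$ pointwise. Fatou's lemma and Theorem \ref{thm:MO} give $E(\tilde\tau)\leq\liminf E(\tilde\tau_n)=\lim E(\tau_n)=E(\tau)$. Applying the construction to $\tilde\tau$ returns $\tau$, so the reverse inequality also holds.
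\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
By Proposition \ref{prop:interior}, $\gamma$ is analytic on $\R$. It suffices to show that $\tilde\tau$ is critical, for then $\tilde\gamma$ is analytic near $0$ by the same proposition.

Let $\chi\in C_c^\infty(\R\setminus\{0\})$, and let $\tilde\gamma_\varepsilon$ be the path with unit tangent $\tilde\tau e^{i\varepsilon\chi}$ and $\tilde\gamma_\varepsilon(0)=0$. It agrees with $\tilde\gamma$ near $0$. Near each end it is a left translate of $\tilde\gamma$ by an element depending smoothly on $\varepsilon$. Put $\eta_\varepsilon(s)=\iota(\tilde\gamma_\varepsilon(\tilde s(s)))$ and $\eta_\varepsilon(0)=0$. Then $\eta_\varepsilon=\gamma$ for large $\abs s$. On each side of $s=0$, the path $\eta_\varepsilon$ is locally the image of $\gamma$ under a M\"obius transformation that fixes $0$ and depends smoothly on $\varepsilon$. So $\eta_\varepsilon(s)$ is smooth in $(\varepsilon,s)$ on $\{s\geq0\}$ and on $\{s\leq0\}$.

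It follows that the projection of $\eta_\varepsilon$ has velocity $(1+a_\varepsilon)e^{i(\varphi+\theta_\varepsilon)}$, where the real functions $a_\varepsilon$ and $\theta_\varepsilon$ are supported in a fixed compact set and $\abs{a_\varepsilon}+\abs{\theta_\varepsilon}+\abs{\theta_\varepsilon'}=O(\varepsilon)$ uniformly on $\R\setminus\{0\}$. By Proposition \ref{prop:invariance}, $\eta_\varepsilon$ has the finite energy $E(\tilde\tau e^{i\varepsilon\chi})$. By Theorem \ref{thm:finite}, $\theta_\varepsilon$ therefore has no jump at $0$.

Let $\beta_\varepsilon$ be the inverse of $s\mapsto\int_0^s(1+a_\varepsilon)$. Then $\abs{\beta_\varepsilon(s)-s}+\abs{\beta_\varepsilon'(s)-1}=O(\varepsilon)$ uniformly. In the arc-length parameter, $\eta_\varepsilon$ has unit tangent $\tau e^{i\psi_\varepsilon}$ with
\[
\psi_\varepsilon=(\varphi\circ\beta_\varepsilon-\varphi)+\theta_\varepsilon\circ\beta_\varepsilon.
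\]
Since $\varphi',\varphi''\in L^2$, we have $\norm{\psi_\varepsilon}_{H^1(\R)}=O(\varepsilon)$, and hence $[\psi_\varepsilon]=O(\varepsilon)$. As $\tau$ is critical,
\[
E(\tilde\tau e^{i\varepsilon\chi})=E(\tau e^{i\psi_\varepsilon})=E(\tau)+O(\varepsilon^2)=E(\tilde\tau)+O(\varepsilon^2).
\]
Thus $dF_{\tilde\tau}(0)$ vanishes on a dense subspace of $V$, and $\tilde\tau$ is critical.
\end{proof}

\section{Connected sums and the existence of minimizers}\label{sec:existence}

We are now ready to state the main theorem.

\begin{thm}\label{thm:main}
\textup{(1)} For each $M$, only finitely many Legendrian types satisfy $\cE(\cL)\leq M$. Every type $\cL\ne\cO$ satisfies $\cE(\cL)\geq1/18$.

\textup{(2)} For every type $\cL\ne\cO$, there are real-analytic Legendrian knots $K_1,\dots,K_k\subset\cH$, of types $\cL_1,\dots,\cL_k\ne\cO$, such that
\[
\cL=\cL_1\cs\dotsb\cs\cL_k,\qquad E(K_j)=\cE(\cL_j),\qquad\cE(\cL)=\sum_{j=1}^kE(K_j).
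\]

\textup{(3)} Every prime type contains a real-analytic energy minimizer. More generally, so does every type $\cL$ such that $\cE(\cL)<\cE(\cL')+\cE(\cL'')$ whenever $\cL=\cL'\cs\cL''$ with $\cL',\cL''\ne\cO$.
\end{thm}

The key point is that both the energy and the type of a product split when the factors oscillate at different places or on different scales. We use the following observation. If $\omega_{\sigma_n}\to0$ pointwise on $\cI$, then the convergence is locally uniform, since $\omega_f(I)\leq\omega_f(J)\abs J/\abs I$ for $I\subset J$. If in addition $[\tau]<\infty$, then Lemma \ref{lem:density} and the bound $\omega_{\sigma_n}\leq\sqrt2$ give
\begin{equation}\label{eq:orthogonal}
\sup_\cI\omega_\tau\omega_{\sigma_n}\to0.
\end{equation}

\begin{prop}\label{prop:splitting}
Let $\tau,\sigma_n\in\cU$. Suppose that $E(\sigma_n)$ is bounded and that $\omega_{\sigma_n}\to0$ pointwise. Then, for large $n$, we have $\tau\sigma_n\in\cU$ and
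\[
E(\tau\sigma_n)=E(\tau)+E(\sigma_n)+o(1),\qquad\type(\tau\sigma_n)=\type(\tau)\cs\type(\sigma_n).
\]
\end{prop}

\begin{proof}
By Theorem \ref{thm:finite}, the seminorms $[\sigma_n]$ are bounded, and $c(\tau),c(\sigma_n)\geq c$ for some $c>0$. By \eqref{eq:product} and \eqref{eq:orthogonal}, $c(\tau\sigma_n)\geq c^2/2$ for large $n$, so $\tau\sigma_n\in\cU$. The functions $\omega_{\sigma_n}$ are bounded in $L^2(\mu)$ and tend to $0$ pointwise, hence weakly. The first formula now follows from \eqref{eq:almost-additive}.

For the second, we use Lemma \ref{lem:density} to replace $\tau$ and $\sigma_n$ by standard elements $\tau e^{i\psi}$ and $\sigma_ne^{i\psi_n}$, where $[\psi]<c^2/4$ and $[\psi_n]\to0$. For large $n$, this does not change any of the three types, by Proposition \ref{prop:type}. After decreasing $c$, we may thus assume that $\tau$ and $\sigma_n$ are standard.

Put $\tau_{x,\lambda}(s)=\tau((s-x)/\lambda)$ and $\delta=c^2/2$. Call $(x,\lambda)$ \emph{admissible} if $\omega_{\sigma_n}(I)\leq\delta$ for all $I$ with $\omega_{\tau_{x,\lambda}}(I)\geq\delta$. For such a pair, \eqref{eq:product} gives
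\[
c(\tau_{x,\lambda}\sigma_n)\geq c^2-\sqrt2\,\delta>0.
\]
By Lemma \ref{lem:C1}, the type of $\tau_{x,\lambda}\sigma_n\in\cC$ is therefore constant along any path of admissible pairs. We construct such a path starting at $(0,1)$.

Since $\omega_\tau$ vanishes at infinity, there is $R\geq1$ such that
\begin{equation}\label{eq:support}
\omega_{\tau_{x,\lambda}}(I)\geq\delta\quad\Longrightarrow\quad I\subset(x-\lambda R,x+\lambda R)\ \text{ and }\ \abs I\geq\lambda/R.
\end{equation}
Let $J=(-R-1,R+1)$. Let $f_n=\abs{\sigma_n-(\sigma_n)_J}^2$ on $J$ and $f_n=0$ elsewhere. Then $\norm{f_n}_{L^1}\to0$, and $\omega_{\sigma_n}(I)^2\leq2(f_n)_I$ for $I\subset J$. By the Hardy--Littlewood maximal inequality, there is $x_n\in[0,1]$ such that the mean of $f_n$ on every interval centered at $x_n$ is at most $C\norm{f_n}_{L^1}$, where $C$ is an absolute constant. For $I$ as in \eqref{eq:support}, we obtain
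\[
\omega_{\sigma_n}(I)^2\leq
\begin{cases}
2R\norm{f_n}_{L^1}&\text{if $\lambda=1$ and $0\leq x\leq x_n$},\\
4CR^2\norm{f_n}_{L^1}&\text{if $x=x_n$ and $0<\lambda\leq1$}.
\end{cases}
\]
So all these pairs are admissible once $n$ is large. Fix such an $n$. By \eqref{eq:support} and the uniform continuity of $\sigma_n$, there is $\lambda_n\in(0,1]$ such that $(x,\lambda_n)$ is admissible for every $x\in\R$. We can therefore move from $(0,1)$ to $(x_n,1)$, then to $(x_n,\lambda_n)$, and then to $(x,\lambda_n)$ with $x$ as large as we like.

For large $x$, the curve of $\tau_{x,\lambda_n}\sigma_n$ is obtained from that of $\sigma_n$ by replacing a segment of its straight end, far from the knotted part, by a small copy of the knotted part of $\tau$. This is the Legendrian connected sum.
\end{proof}

Take $\sigma_n=\sigma(\cdot-n)$ for a fixed $\sigma\in\cU$. Then Propositions \ref{prop:splitting} and \ref{prop:type} give
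\begin{equation}\label{eq:subadditive}
\cE(\cL'\cs\cL'')\leq\cE(\cL')+\cE(\cL'').
\end{equation}
In the opposite direction, we have the following compactness statement.

\begin{prop}\label{prop:profiles}
Let $\tau_n\in\cU$ and $E(\tau_n)\to M<\infty$. Then there are $k\geq0$ and $\tau^1,\dots,\tau^k\in\cU$ such that, for infinitely many $n$,
\[
\type(\tau_n)=\type(\tau^1)\cs\dotsb\cs\type(\tau^k),
\]
and such that $E(\tau^j)\geq1/18$ and $\sum_jE(\tau^j)\leq M$. The empty connected sum is $\cO$.
\end{prop}

\begin{proof}
We use induction on $\lfloor18M\rfloor$ and pass to subsequences freely. If $\type(\tau_n)=\cO$ for infinitely many $n$, take $k=0$. Otherwise, by Lemma \ref{lem:gap} and affine changes of the parameters, we may assume that $\omega_{\tau_n}(0,1)\geq1$ for all $n$.

By Theorem \ref{thm:finite}, the seminorms $[\tau_n]$ are bounded, and $c(\tau_n)\geq c$ for some $c>0$. By Rellich's theorem, we may assume that $\tau_n\to\tau$ in $L^2_{\mathrm{loc}}$ and almost everywhere. Then $\abs\tau=1$ and $m_{\tau_n}\to m_\tau$ pointwise, so $E(\tau)\leq M$ by Fatou's lemma. Moreover, $[\tau]\geq\omega_\tau(0,1)\geq1$, whence $E(\tau)\geq1/18$. In particular, this case does not occur when $\lfloor18M\rfloor=0$.

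Put $\sigma_n=\tau_n\conj\tau$. Then $[\sigma_n]$ is bounded and $\omega_{\sigma_n}\to0$ pointwise. By \eqref{eq:product} and \eqref{eq:orthogonal},
\[
\abs{m_{\sigma_n}}\geq\abs{m_\tau m_{\sigma_n}}\geq\abs{m_{\tau_n}}-\omega_\tau\omega_{\sigma_n}\geq c/2
\]
for large $n$. So $E(\sigma_n)$ is bounded by Theorem \ref{thm:finite}. Proposition \ref{prop:splitting} gives
\[
\type(\tau_n)=\type(\tau)\cs\type(\sigma_n),\qquad E(\sigma_n)\to M-E(\tau)\leq M-\tfrac1{18}.
\]
Put $\tau^1=\tau$ and apply the induction hypothesis to $\sigma_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) By Proposition \ref{prop:profiles}, every sequence of bounded energy has a subsequence of constant type. This proves the finiteness. The lower bound follows from Lemma \ref{lem:gap}, \eqref{eq:omega}, and Theorem \ref{thm:finite}.

(2) Apply Proposition \ref{prop:profiles} to a minimizing sequence in $\cL$, and put $\cL_j=\type(\tau^j)$. By \eqref{eq:subadditive} and Proposition \ref{prop:type},
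\[
\cE(\cL)\leq\sum_j\cE(\cL_j)\leq\sum_jE(\tau^j)\leq\cE(\cL).
\]
Hence equality holds throughout, and $E(\tau^j)=\cE(\cL_j)$ for each $j$. This number is positive, so $\cL_j\ne\cO$. The type is constant on $B(\tau^j)$, so $\tau^j$ is critical. By Theorem \ref{thm:analytic}, it is the unit tangent of an analytic Legendrian knot through $\infty$. This knot has type $\cL_j$ by Lemma \ref{lem:C1} and Proposition \ref{prop:type}, and energy $E(\tau^j)$ by Theorem \ref{thm:MO}. A M\"obius transformation moves it into $\cH$.

(3) For $\cL=\cO$, take an $\R$-circle. Otherwise, suppose that $k\geq2$ in (2), and put $\cL''=\cL_2\cs\dotsb\cs\cL_k$. By \eqref{eq:subadditive},
\[
\cE(\cL)\leq\cE(\cL_1)+\cE(\cL'')\leq\sum_j\cE(\cL_j)=\cE(\cL).
\]
Thus $\cE(\cL)=\cE(\cL_1)+\cE(\cL'')$ and $\cE(\cL'')>0$, so $\cL''\ne\cO$. This contradicts the hypothesis. Therefore $k=1$.
\end{proof}

\begin{cor}
Among all Legendrian knots of a given prime topological knot type, there is one of least energy, and it is real-analytic.
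\end{cor}

\begin{proof}
By Theorem \ref{thm:main} (1), one of the Legendrian types $\cL$ in question has the least value of $\cE$. In the decomposition given by (2), one summand has the same topological type as $\cL$, and so has infimal energy at least $\cE(\cL)$. Any further summand would have positive energy, so $k=1$. Every minimizer, once moved to pass through $\infty$, is critical and hence analytic.
\end{proof}

\section{Bounds for the classical invariants}\label{sec:invariants}

The finiteness in Theorem \ref{thm:main} was obtained by compactness. For the classical invariants, we can give explicit bounds. We use the standard facts that $\rot$ is the turning number of the projection, and that $\tb$ is the writhe of a generic projection when $\cH$ is oriented by its contact structure; see \cite{Et}.

\begin{thm}\label{thm:invariants}
Every smooth Legendrian knot $K$ satisfies
\[
\abs{\rot(K)}\leq\frac9{2\pi^2}E(K),\qquad\abs{\tb(K)+1}\leq5E(K).
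\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:density} and a further small perturbation, we may assume that $K$ comes from a standard $\tau\in\cU$ whose projection has only transverse double points. Insert a small copy of its knotted part into a straight arc of a knot of type $\cO$ whose projection is a figure eight. This shows that $\rot(K)$ is the winding number $k$ of $\tau$, and that $\tb(K)+1$ is the writhe of the projection of $\gamma$. The first bound now follows from \eqref{eq:lift} and Theorem \ref{thm:finite}.

For $s<t$, write $\gamma(s)^{-1}\gamma(t)=(w,h)$ and $d=\dK(\gamma(s),\gamma(t))$. Let $D_\pm=\{\pm h>\abs w^2\}\subset\cI$. On these sets, $d^2\leq\sqrt{17}\,\abs h$ and $\Re m_\tau\leq\abs w^2/d^2<1/4$. The latter inequality, \eqref{eq:real-part}, and Lemma \ref{lem:density} show that $D_\pm$ are relatively compact in $\cI$. Since $(w,h)$ never vanishes, $\zeta=w/\sqrt{\abs h}$ is a proper map from each of $D_\pm$ to the unit disk. Let $n_\pm$ be its degrees. The zeros of $\zeta$ are the double points of the projection, and the local degree at a zero is the sign of $\det(\tau(t),\tau(s))$. The sign of $h$ tells us which strand lies above the other. Hence the writhe is $\pm(n_+-n_-)$.

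In either variable, we have $\abs{\partial w}=1$ and $\abs{\partial h}\leq\abs w/2$. Therefore $\abs{\partial\zeta}\leq\frac54\abs h^{-1/2}$ on $D_\pm$, and the Jacobian of $\zeta$ is at most $25\sqrt{17}/(16d^2)$ in absolute value. By Lemma \ref{lem:coercive}, $1-\abs{m_\tau}\geq1/4$ on $D_\pm$, that is, $d^{-2}\leq4(d^{-2}-(t-s)^{-2})$. The area formula gives
\[
\pi(\abs{n_+}+\abs{n_-})\leq\frac{25\sqrt{17}}4\cdot\frac{E(\tau)}2\leq5\pi E(\tau).\qedhere
\]
\end{proof}

The linear order of these bounds is optimal. Indeed, Theorem \ref{thm:invariants} and \eqref{eq:subadditive} show that, for every type $\cL$ and $n\geq0$,
\[
\frac{\abs{\tb(\cL)+1-n}}5\leq\cE(S_\pm^n\cL)\leq\cE(\cL)+n\,\cE(S_\pm\cO),
\]
while $\tb$ and $\rot$ change by $n$ in absolute value.

\begin{rem}\label{rem:open}
Theorem \ref{thm:main} reduces the minimization problem in every type to types that have minimizers, but it does not determine whether some composite type is among them. The Legendrian analog of the conjecture of Kusner and Sullivan \cite{KS} would say that only $\cO$ and the prime types have minimizers. We have neither proved nor disproved this. If it is true, then the types $\cL_j$ in Theorem \ref{thm:main} (2) are always prime, and $\cE(\cL)$ is the least value of $\sum_j\cE(\cL_j)$ over the prime decompositions of $\cL$. Our argument also gives no explicit bound for the number of types with $\cE(\cL)\leq M$, whereas an exponential bound holds in the Euclidean case \cite{FHW}. We do not claim that the numerical constants in our theorems are optimal.
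\end{rem}

\end{document}
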